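\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref,url}

\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\spnewtheorem*{remark*}{Remark}{\bfseries}{\rmfamily}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\UA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\below}{\sqsubseteq}
\DeclareMathOperator{\Typ}{Typ}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\val}{val}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Spaces of types and modeling limits of dependent structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{modeling limit} of a sequence of finite structures is a structure on a standard probability space whose definable sets are Borel and have the limiting probabilities as their measures. Such limits exist for monadically stable classes. The usual obstruction to their existence, a definable relation that behaves randomly, is absent from all \emph{dependent} (NIP) classes. This raises the question whether dependence is enough. We answer it by studying when the points of a space of types can be realised in a Borel way.

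In general the answer is negative: there is a first-order convergent sequence of finite graphs which forms a dependent class and has no modeling limit. In the presence of a linear order it is positive: every first-order convergent sequence from a dependent class of finite ordered structures has a modeling limit. The counterexample rests on relative property~(T). It also yields a dependent theory in a finite signature with no $\omega$-saturated Borel model.
\end{abstract}

\section{Introduction}

A limit theory for finite structures is most useful when its limits are again structures. In the theory of structural limits of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO12,NO20}, a formula $\phi(x_1,\dots,x_k)$ and a structure $A$ with a probability measure $\nu$ are assigned the \emph{Stone pairing}
\begin{equation}\label{eq:pairing}
\langle\phi,A\rangle=\nu^{k}\{\overline a\in A^k\mid A\models\phi(\overline a)\}.
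\end{equation}
Finite structures carry the uniform measure. A sequence $(A_n)$ of them is \emph{FO-convergent} if $\langle\phi,A_n\rangle$ converges for every first-order $\phi$. The limits of these numbers always describe a measure on a space of types. A \emph{modeling limit} is a single structure $B$ on a standard probability space, with all definable sets Borel, such that $\langle\phi,B\rangle=\lim_n\langle\phi,A_n\rangle$ for every $\phi$. It is a basic problem of the theory to determine when one exists.

Modeling limits have been constructed for graphs of bounded degree or tree-depth~\cite{NO20}, for trees~\cite{NO16}, and for graphs of bounded path-width~\cite{Gaj17} or tree-width~\cite{GKM}. The case of nowhere dense classes was announced in~\cite{NO19}, with a proof that turned out to have a gap. The strongest result we know of is due to Braunfeld, Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{BNO}. It covers all monadically stable classes, and hence the nowhere dense ones.

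The standard proof of non-existence goes as follows~\cite{NO20}. A definable relation in a modeling is a $\{0,1\}$-valued measurable function, so it cannot be the limit of, say, a sequence of dense random graphs. This argument is unavailable for \emph{dependent} classes, those in which every formula has bounded VC-dimension. Indeed, by the regularity lemmas of Lov\'asz and Szegedy~\cite{LS10} and of Chernikov and Starchenko~\cite{CS21}, every definable relation of such a class has $\{0,1\}$-valued limits. Dependence is far weaker than monadic stability: it allows linear orders and abelian groups, for example. We are thus led to the following question. \emph{Does every FO-convergent sequence from a dependent class have a modeling limit?}

\smallskip
Our approach has parallels in the work of Gehrke, Jakl and Reggio~\cite{GJR}. They show that the Stone pairing is essentially the map sending a finite structure to its type in first-order logic with a layer of probabilistic quantifiers. To this end they replace $[0,1]$ by an inverse limit of finite sets. They compare the two spaces through a surjection $\gamma$ and a section $\iota$, which is less regular than $\gamma$. We use no theorem of~\cite{GJR}, but both of these devices have analogues here. We treat the probabilistic quantifier as an operation on spaces of types, and we regard a modeling as providing a measurable section of the map which sends an element to its type.

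The difficulty is that a modeling must contain witnesses for all existential formulas, and these witnesses may lie in a null set, where no regularity lemma controls them. Our counterexample exploits this. It is built from an inverse limit $X$ of finite groups $G_d$, with the following features:
\begin{itemize}
\item each $G_d$ has a threefold cover, and no formula singles out a sheet;
\item a modeling limit would yield measurable threefold covers of large parts of $X$;
\item a central extension of a group with relative property~(T) forbids such covers.
\end{itemize}

\subsection*{Our contribution}

We settle the question above. There is an FO-convergent sequence of finite graphs which forms a dependent class and has no modeling limit (Theorem~\ref{t:negative}). On the other hand, every FO-convergent sequence from a dependent class of \emph{linearly ordered} finite structures has a modeling limit (Theorem~\ref{t:positive}). No class of arbitrarily large ordered structures is stable, so the second result is outside the reach of~\cite{BNO}. We also obtain a dependent theory without $\omega$-saturated Borel models (Corollary~\ref{c:saturated}).

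Several ingredients come from elsewhere. The use of property~(T) to find paths in percolation is due to Lyons and Schramm~\cite{LySc}. Comparing a cocycle at two nearby points of a profinite group is the method of Ioana~\cite{Ioana}. Obstructions arising from $2$-cocycles of groups with relative property~(T) appear in operator algebras~\cite{NPS,ISW}. In the positive result, the plan of realising all $1$-types over a countable model and putting the measure on the realisations is that of~\cite{BNO}. The construction of Borel models as Skolem hulls goes back to H.~Friedman, see~\cite{Steinhorn}.

\paragraph*{Outline of the paper.}
Section~\ref{s:prel} collects the facts we need on Borel sets and on dependence. Section~\ref{s:X} constructs the space $X$ and the groups attached to it. In Section~\ref{s:An} we turn these into finite structures and prove that they form a dependent class. In Section~\ref{s:sections} we show that they have no modeling limit. Section~\ref{s:ordered}, which only relies on Section~\ref{s:prel}, treats ordered structures.

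\section{Preliminaries}\label{s:prel}

\paragraph*{Notation.}
Signatures are countable, and $0\in\N$. The indicator function of a set or formula $\phi$ is $\one_\phi$. The set defined by $\phi(\overline x,\overline b)$ in a structure $A$ is $\phi(A,\overline b)$. For a sentence, the value of~\eqref{eq:pairing} is its truth value.

\subsection{Borel structures and modelings}

A \emph{Borel structure} is a structure on a standard Borel space whose basic relations and functions are Borel. A \emph{modeling} is a Borel structure in which all definable sets are Borel, together with a Borel probability measure. As there are only countably many formulas, every sequence of finite structures has an FO-convergent subsequence.

Recall that a set is \emph{analytic} if it is the image of a Borel set under a Borel map. The following statements are classical, see~\cite[14.7, 21.10, 18.10, 18.1]{Kechris}.

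\begin{fact}\label{f:dst}
Let $Y,Z$ be standard Borel spaces.
\begin{enumerate}
\item Two disjoint analytic subsets of $Y$ can be separated by a Borel set.
\item Analytic subsets of $Y$ are measurable for every Borel probability measure.
\item If $W\subseteq Y\times Z$ is Borel and all sections $W_y$ are countable, then the set $\{y\mid W_y\neq\emptyset\}$ is Borel, and on it there is a Borel map $f$ with $f(y)\in W_y$.
\item If the image of a Borel map $Y\to Z$ is conull for a Borel probability measure on $Z$, then the map has a Borel section defined on a conull Borel set.
\end{enumerate}
\end{fact}

We also need a theorem of Harrington, Marker and Shelah~\cite{HMS}.

\begin{fact}\label{f:HMS}
Let $\preceq$ be a Borel linear preorder on a standard Borel space $Z$. There are a countable ordinal $\zeta$ and a Borel map $F\colon Z\to 2^\zeta$ such that $y\preceq y'$ if and only if $F(y)\leq_{\mathrm{lex}}F(y')$.
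\end{fact}

\subsection{Dependence and spaces of types}

A family of sets \emph{shatters} a set $Y$ if its members cut out all subsets of $Y$. Its \emph{VC-dimension} is the supremum of the sizes of the finite sets it shatters. A class of structures is \emph{dependent} if, for each formula $\phi(\overline x,\overline y)$, the VC-dimension of $\{\phi(A,\overline b)\mid \overline b\in A^{|\overline y|}\}$ is bounded as $A$ ranges over the class. A theory is dependent if its class of models is. Dependence is preserved by first-order interpretations.

\begin{fact}[{\cite[Section 2.1]{SimonBook}}]\label{f:nip}
In a given structure, the formulas $\phi(\overline x,\overline y)$ of finite VC-dimension are closed under Boolean combinations and under exchanging $\overline x$ and $\overline y$. If they include all formulas in which $\overline x$ is a single variable, then the theory of the structure is dependent.
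\end{fact}

\begin{fact}[{\cite{HW}}]\label{f:net}
For all $v\in\N$ and $\epsilon>0$ there is $r\in\N$ with the following property. Given a family of subsets of a finite set $Y$ with VC-dimension at most $v$, some set of at most $r$ points meets every member of size at least $\epsilon|Y|$.
\end{fact}

For a countable structure $M$, we write $\Typ_k(M)$ for the Stone dual of the Boolean algebra of subsets of $M^k$ definable with parameters. It is a compact metrisable space, whose points are the $k$-types over $M$.

\section{The space $X$}\label{s:X}

Let $R=\F[t]$ and, for $d\in\N$, let $R_d=R/(t^{d^2})$. For a commutative ring $K$, put $\Aff(K)=K^2\rtimes\SL_2(K)$. We regard $K^2$ as a normal subgroup of $\Aff(K)$. Shalom~\cite[Theorem 3.4]{Shalom} proved the next statement, relative property~(T), for the ring $\mathbb Z[t]$. It passes to the quotient $R$ by pulling back representations.

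\begin{fact}\label{f:T}
There are a finite set $Q\subseteq\Aff(R)$ and $\kappa>0$ such that the following holds. If a unitary representation of $\Aff(R)$ has a unit vector $\xi$ with $\|s\xi-\xi\|<\kappa$ for all $s\in Q$, then it has a non-zero vector fixed by $R^2$.
\end{fact}

We fix such a pair, with $1\in Q=Q^{-1}$, and set $C=4/\kappa^2$. Let $G$ be the subgroup generated by $Q$.

\subsection{Paths inside large sets}

\begin{lemma}\label{l:pd}
The group $G$ contains $R^2$. If $p\colon G\to\mathbb R$ is positive definite and $p(1)=1$, then
\[
1-p(u)\leq C\max_{s\in Q}\,(1-p(s))\quad\text{for all }u\in R^2 .
\]
\end{lemma}
\begin{proof}
Suppose first that $p$ is positive definite on all of $\Aff(R)$. Then $p(g)=\langle g\xi,\xi\rangle$ for a unit vector $\xi$ of a unitary representation, and $\|g\xi-\xi\|^2=2(1-p(g))$. As $R^2$ is normal, the space of $R^2$-fixed vectors and its orthogonal complement are invariant. Let $\xi'$ be the component of $\xi$ in the complement. By Fact~\ref{f:T},
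\[
\kappa\|\xi'\|\leq\max_{s\in Q}\|s\xi'-\xi'\|\leq\max_{s\in Q}\|s\xi-\xi\| .
\]
Since $\|u\xi-\xi\|\leq 2\|\xi'\|$ for $u\in R^2$, the inequality follows by squaring.

A positive definite function on $G$ remains positive definite when extended by $0$ to $\Aff(R)$. This gives the inequality for $G$. Applied to the constant function $1$ on $G$, it shows that $R^2\subseteq G$.\qed
\end{proof}

We use Lemma~\ref{l:pd} only through the following consequence, whose proof adapts an argument from~\cite{LySc}. What matters is that the bound does not depend on $u$.

\begin{lemma}\label{l:paths}
Let $G$ act by measure-preserving Borel maps on a standard probability space $Y$. Let $E\subseteq Y$ be a Borel set of measure at least $1-\delta$, and let $u\in R^2$ be non-zero. For all $y$ in a set of measure at least $1-2C\delta$, there are $s_1,\dots,s_k\in Q$ such that $s_k\cdots s_1=u$ and $s_i\cdots s_1y\in E$ for all $0\leq i\leq k$.
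\end{lemma}
\begin{proof}
For $y\in Y$, let $\sim_y$ be the equivalence relation on $G$ generated by the pairs $(g,sg)$ with $s\in Q$ and $gy,sgy\in E$. Let $p(g)$ be the probability that $1\sim_y g$. We have $g\sim_y g'$ if and only if $1\sim_{gy}g'g^{-1}$. Hence $p(g'g^{-1})$ is the probability that $g\sim_y g'$. The $0$--$1$ matrix of an equivalence relation is positive semidefinite, so $p$ is positive definite. Moreover, $p(1)=1$ and $p(s)\geq 1-2\delta$ for $s\in Q$. By Lemma~\ref{l:pd}, $p(u)\geq 1-2C\delta$.\qed
\end{proof}

\subsection{Finite quotients and their covers}

Let $G_d$ be the image of $G$ in the finite group $\Aff(R_d)$. The group $G_0$ is trivial. The natural maps $G_{d+1}\to G_d$ are onto and, since $R^2\subseteq G$, their kernels have at least $9^{2d+1}$ elements. We define
\[
X=\varprojlim G_d ,
\]
a compact group which we equip with its Haar probability measure. The group $G$ embeds in $X$ and acts on it, freely, by left translation.

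Let $\lambda\colon R\to\F$ be evaluation at $t=1$. Let $H$ be the set of triples $(c,u,g)$ with $c\in\F$ and $(u,g)\in G$, equipped with the product
\begin{equation}\label{eq:product}
(c,u,g)(c',u',g')=\big(c+c'+\lambda(\det(u,gu')),\ u+gu',\ gg'\big).
\end{equation}
Since $\det$ is bilinear, alternating and $\SL_2$-invariant, $H$ is a group, and the inverse of $(c,u,g)$ is $(-c,-g^{-1}u,g^{-1})$. The element $z=(1,0,1)$ is central of order $3$, and $H/\langle z\rangle=G$. We let $H$ act on $X$ through $G$. The preimage $S\subseteq H$ of $Q$ is a finite symmetric generating set of $H$ containing $z$.

Similarly, let $\lambda_d\colon R_d\to\F$ send a class to the sum of the coefficients of its representative of degree less than $d^2$. Formula~\eqref{eq:product}, with $\lambda_d$ in place of $\lambda$, defines a group $H_d$ on $\F\times G_d$. Reduction modulo $t^{d^2}$ gives a map $r_d\colon H\to H_d$ which preserves inverses and lifts the homomorphism $G\to G_d$. It is not a homomorphism. However, $\lambda_d$ agrees with $\lambda$ on polynomials of degree less than $d^2$. So, for fixed $h,h'\in H$ and all large $d$,
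\begin{equation}\label{eq:eventually}
r_d(hh')=r_d(h)\,r_d(h'),\qquad\text{and}\qquad r_d(h)\neq 1\ \text{ if }h\neq 1 .
\end{equation}

For $u\in R^2$, write $\widehat u=(0,u,1)\in H$. The following observation is the source of the obstruction.

\begin{lemma}\label{l:commutator}
For every $D\in\N$ there are non-zero $u,v\in R^2$, with trivial images in $G_D$, such that $\widehat u\,\widehat v\neq\widehat v\,\widehat u$.
\end{lemma}
\begin{proof}
Take $u=(t^{D^2},0)$ and $v=(0,t^{D^2})$. Then $\lambda(\det(u,v))=1$, so $\widehat u\,\widehat v=(1,u+v,1)$ and $\widehat v\,\widehat u=(-1,u+v,1)$.\qed
\end{proof}

\section{The structures $A_n$ and their types}\label{s:An}

Let $\sigma$ consist of two binary relation symbols $\leq$ and $\below$, and a unary function symbol for each $s\in S$. The $\sigma$-structure $A_n$ has universe $H_0\sqcup\dots\sqcup H_n$. For $a\in H_d$ and $b\in H_e$ we set:
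\begin{itemize}
\item $a\leq b$ if $d\leq e$;
\item $a\below b$ if $d\leq e$ and $a,b$ have the same image in $G_d$;
\item $sa=r_d(s)\,a$, the product being taken in $H_d$.
\end{itemize}
Thus $A_n$ is a threefold cover of the tree $G_0\leftarrow\dots\leftarrow G_n$, together with the comparison of levels. Each $s\in S$ acts as a bijection preserving $\leq$ and $\below$, whose inverse is the action of $s^{-1}$. Let $T$ be the set of sentences that hold in all but finitely many $A_n$.

\subsection{The map $\gamma$}

Let $B$ be a model of $T$. The classes of the preorder $\leq$ are its \emph{levels}, and $\ell(a)$ denotes the level of $a$. The levels form an infinite discrete linear order $L$ with endpoints, which begins with a copy of $\N$. We call these first levels, and their elements, \emph{standard}. The set of non-standard elements is denoted by $B^\infty$.

The classes of the preorder $\below$ are the \emph{nodes}. They form a rooted tree with meets, and we write $m(a,b)\in L$ for the level of the meet of the nodes of $a$ and $b$. In particular $m(a,a)=\ell(a)$.

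For each $D$, the first $D+1$ levels of $B$ form a copy of $A_D$. By K\H{o}nig's lemma, the standard part of $B$ is isomorphic to $\bigcup_D A_D$, and we fix an identification. An element $b\in B^\infty$ lies above exactly one node of each $G_d$. This defines a map
\[
\gamma\colon B^\infty\to X ,
\]
which records the $\below$-type of $b$ over the standard part.

\begin{lemma}\label{l:basic}
In every model $B$ of $T$, the following hold.
\begin{enumerate}
\item The nodes are the sets $\{a,za,z^2a\}$. A node has exactly one ancestor on each lower level, and descendants on each higher level. If its level is non-standard and not the last one, it has infinitely many children.
\item For all $a,b,c$ and every word $w$ over $S$, we have $m(wa,wb)=m(a,b)$ and $m(a,c)\geq\min(m(a,b),m(b,c))$.
\item The operations in $S$ define a free action of $H$ on $B^\infty$, and $\gamma$ is $H$-equivariant.
\item For $a,b\in B^\infty$, the level $m(a,b)$ is non-standard if $\gamma(a)=\gamma(b)$. Otherwise it is the largest $d$ such that $\gamma(a)$ and $\gamma(b)$ agree in $G_d$.
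\end{enumerate}
\end{lemma}
\begin{proof}
Items 1 and 2 follow from first-order properties of the $A_n$, using that the kernels of $G_{d+1}\to G_d$ have sizes tending to infinity. For item 3, let the word $w$ have value $h$ in $H$. By~\eqref{eq:eventually} there is $d_0$ such that, in every $A_n$, the word $w$ fixes all elements of level at least $d_0$ if $h=1$, and none of them if $h\neq 1$. The same then holds in $B$. The map $\gamma$ is equivariant because the operations preserve $\below$. Item 4 is the definition of $\gamma$ unfolded.\qed
\end{proof}

\subsection{Dependence}

In this subsection $B$ is an $\aleph_1$-saturated model of $T$, with a constant added for each standard element. Call a formula \emph{basic} if it has one of the forms
\[
\tau=\tau'\qquad\text{or}\qquad\theta\big(m(\tau_1,\tau_1'),\dots,m(\tau_k,\tau_k')\big),
\]
where the $\tau$'s are terms and $\theta$ is a formula of the language of orders, interpreted in $L$. These are expressible by first-order formulas of $B$.

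\begin{lemma}\label{l:qe}
Every formula is equivalent in $B$ to a Boolean combination of basic formulas.
\end{lemma}
\begin{proof}
By saturation and compactness, it is enough to show that tuples satisfying the same basic formulas have the same type. We use a back-and-forth argument. Let $\overline a,\overline a'$ satisfy the same basic formulas and let $c\in B$. We must find $c'$ such that $\overline ac$ and $\overline a'c'$ do so too.

Let $U$ and $U'$ be the substructures generated by $\overline a$ and $\overline a'$. Both contain the standard part. There is a bijection $f\colon U\to U'$ which sends $\overline a$ to $\overline a'$, fixes the standard part and commutes with the operations. Moreover, $g\colon m(p,q)\mapsto m(fp,fq)$ is a partial elementary map of $L$. In particular $g$ fixes the standard levels, and $f$ preserves $\gamma$. By saturation, $g$ can be extended to any finitely many further levels.

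If $c\in U$, take $c'=fc$. Suppose $c\notin U$, so that $c\in B^\infty$, and extend $g$ to $\beta=\ell(c)$. Since $G$ acts freely on $X$, a fibre of $\gamma$ meets each $H$-orbit in at most three points. Hence it contains only finitely many elements of $U$, and of $U'$. We construct $c'\notin U'$ such that
\begin{equation}\label{eq:forth}
\gamma(c')=\gamma(c),\quad \ell(c')=g\beta,\quad m(c',fq)=g\,m(c,q)\ \text{ for all }q\in U .
\end{equation}

\emph{Case 1: no element of $U$ is in the $\gamma$-fibre of $c$.} Then no element of $U'$ is in this fibre either. By saturation there is $c'$ with $\gamma(c')=\gamma(c)$ and $\ell(c')=g\beta$. The levels $m(c,q)$ and $m(c',fq)$ are standard and equal, so~\eqref{eq:forth} holds.

\emph{Case 2: some element of $U$ is in the $\gamma$-fibre of $c$.} Then there is $p\in U$ for which $\alpha=m(c,p)$ is maximal, and $\alpha$ is non-standard. Extend $g$ to $\alpha$. By maximality and Lemma~\ref{l:basic}(2),
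\[
m(c,q)=\min(\alpha,m(p,q))\quad\text{for all }q\in U .
\]
The same computation applies to $c'$. So it suffices to find $c'\notin U'$ of level $g\beta$ such that $m(c',fp)=g\alpha$ and $m(c',q')\leq g\alpha$ for all $q'\in U'$.

If $\alpha=\beta$, take any $c'\below fp$ of level $g\beta$. If $c'$ were $fq$ with $q\in U$, then $q$ and $c$ would both be below $p$ on level $\beta$. This would give $c\in\{q,zq,z^2q\}\subseteq U$, which is false. If $\alpha<\beta$, consider the node of level $g\alpha$ below $fp$. It has infinitely many children, and only finitely many of them lie below an element of $U'$. Take $c'$ of level $g\beta$ above any other child.

It remains to compare the basic formulas. Terms not involving $c$ are handled by $f$ and $g$. For a word $w$ and $q\in U$, we have $wc\neq q$ and $m(wc,q)=m(c,w^{-1}q)$. For words $w,w'$, we have $wc=w'c$ exactly when $w=w'$ in $H$. Also, $m(wc,w'c)$ equals $\ell(c)$ if $w=w'$ in $G$, and is otherwise a standard level determined by $w$, $w'$ and $\gamma(c)$. The same statements hold for $c'$ and $U'$. By~\eqref{eq:forth}, $\overline ac$ and $\overline a'c'$ satisfy the same basic formulas.\qed
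\end{proof}

\begin{proposition}\label{p:dependent}
Every completion of $T$ is dependent, and so is the class $\{A_n\mid n\in\N\}$.
\end{proposition}
\begin{proof}
If a formula had unbounded VC-dimension on the $A_n$, it would have infinite VC-dimension in some non-principal ultraproduct, which is a model of $T$. So it suffices to prove that the theory of $B$ is dependent.

In an infinite discrete order with endpoints, every formula is a Boolean combination of conditions $\alpha\geq\beta+k$ with $k\geq1$. Here $\alpha,\beta$ are variables or endpoints, and the condition means that $\alpha$ is at least $k$ steps above $\beta$. By Lemma~\ref{l:qe} and Fact~\ref{f:nip}, we only need to consider equations between terms and such comparisons between levels. We view them as conditions on a single variable $x$, the other variables being parameters.

An equation defines a singleton, a fixed set, or one of $\emptyset$ and $B$. By Lemma~\ref{l:basic}(2), a level $m(\tau,\tau')$ which involves $x$ can be written as $m(x,b)$ with $b$ a parameter, or as $m(x,wx)$. If $w=1$ in $G$, the latter is $\ell(x)$. If not, it takes only finitely many values, on fixed definable sets, and a case distinction replaces it by a constant. Hence the levels to be compared are $\ell(x)$, levels $m(x,b)$, and levels $\alpha$ not depending on $x$. The non-trivial comparisons are as follows.
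\begin{itemize}
\item Comparing $\ell(x)$ with $\alpha$ gives a family of sets which is a chain.
\item The set $\{x\mid m(x,b)\geq\alpha\}$ is empty or a \emph{cone} $\{x\mid a\below x\}$. Any two cones are nested or disjoint, so the cones have VC-dimension at most $2$. This deals with all comparisons of $m(x,b)$ with $\alpha$.
\item By Lemma~\ref{l:basic}(2), the two smallest of $m(x,b)$, $m(x,b')$, $m(b,b')$ are equal. So $m(x,b)\geq m(x,b')+k$ is equivalent to $m(x,b)\geq m(b,b')+k$, which is the previous case.
\item Finally, consider $\ell(x)\geq m(x,b)+k$. For fixed $x$, this is a condition on $b$ of the second kind. So it has finite VC-dimension by Fact~\ref{f:nip}.\qed
\end{itemize}
\end{proof}

\section{Sections of $\gamma$ and limits of the structures $A_n$}\label{s:sections}

If $B$ is a Borel model of $T$, then $B^\infty$ is a Borel set and $\gamma$ is a Borel map. We show that $\gamma$ cannot have a section defined almost everywhere.

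\begin{proposition}\label{p:no-section}
If $B$ is a Borel model of $T$, then $\gamma(B^\infty)$ is not conull in $X$.
\end{proposition}
\begin{proof}
Suppose that it is. By Fact~\ref{f:dst}(4), $\gamma$ has a Borel section $\iota\colon X_0\to B^\infty$ on a conull Borel set $X_0$. As $G$ is countable, we may take $X_0$ to be $G$-invariant. Fix $0<\epsilon<1$ with $32C\epsilon<1$.

\smallskip
\emph{Step 1: a level on which $\iota$ is nearly equivariant.} For $x\in X_0$, put
\[
N(x)=\min_{s\in S}\ m\big(s\,\iota(x),\,\iota(sx)\big).
\]
This level is non-standard by Lemma~\ref{l:basic}(3,4). The condition $\ell(b)\leq N(x)$ says that, for each $s\in S$, some element on the level of $b$ lies below both $s\,\iota(x)$ and $\iota(sx)$. There are at most three such elements, so the condition is Borel in $(b,x)$ by Fact~\ref{f:dst}(3). Hence $\{(x,y)\mid N(y)<N(x)\}$ is analytic, and so measurable.

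We claim that $\{y\mid N(y)<N(x_0)\}$ has measure less than $\epsilon$ for some $x_0\in X_0$. Take independent random points $x_1,\dots,x_k$. By symmetry, $N(x_1)$ is minimal among the $N(x_i)$ with probability at least $1/k$. If the claim failed, this probability would be at most $(1-\epsilon)^{k-1}$, which is absurd for large $k$.

Put $\alpha=N(x_0)$ and $E=\{x\in X_0\mid N(x)\geq\alpha\}$. This is a Borel set of measure greater than $1-\epsilon$.

\smallskip
\emph{Step 2: a partial cocycle.} For $x\in E$, exactly three elements of level $\alpha$ lie below $\iota(x)$. By Fact~\ref{f:dst}(3) we can choose one of them, $e(x)$, as a Borel function of $x$. For $h\in H$ and $j\in\F$, write
\[
c(h,x)=j\quad\text{if}\quad x,hx\in E\ \text{ and }\ h\,e(x)=z^j e(hx).
\]
As $H$ acts freely on $B^\infty$, this defines a partial Borel function. Since $z$ is central,
\begin{equation}\label{eq:cocycle}
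c(h'h,x)=c(h',hx)+c(h,x)\qquad\text{and}\qquad c(z^jh,x)=c(h,x)+j
\end{equation}
whenever the right-hand sides are defined. If $s\in S$ and $x,sx\in E$, then $c(s,x)$ is defined. Indeed, $s\,e(x)$ has level $\alpha\leq N(x)$ and lies below $s\,\iota(x)$, so it also lies below $\iota(sx)$.

The finitely many functions $c(s,\cdot)$, for $s\in S$, are measurable and take finitely many values. They can therefore be approximated in measure by locally constant functions. This gives $D\in\N$, maps $c_s\colon X\to\F$ factoring through $G_D$, and a Borel set $E'\subseteq E$ of measure at least $1-2\epsilon$ such that
\begin{equation}\label{eq:local}
c(s,x)=c_s(x)\quad\text{whenever }s\in S\text{ and }x,sx\in E' .
\end{equation}

\emph{Step 3: the same $D$ works for all of $R^2$.} Let $Y\subseteq X\times X$ be the closed subgroup of pairs with the same image in $G_D$, with its Haar probability measure. Both marginals are the Haar measure of $X$, and the diagonal action of $G$ preserves the measure. The set $Y\cap(E'\times E')$ has measure at least $1-4\epsilon$.

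Let $u\in R^2$ be non-zero. By Lemma~\ref{l:paths}, for $(x,y)$ outside a set of measure at most $8C\epsilon$, there are $s_1,\dots,s_k\in S$ such that $h=s_k\cdots s_1$ has image $u$ in $G$ and all the points $s_i\cdots s_1x$ and $s_i\cdots s_1y$, for $0\leq i\leq k$, lie in $E'$. For each $i$, these two points have the same image in $G_D$. By~\eqref{eq:local} and~\eqref{eq:cocycle}, $c(h,x)$ and $c(h,y)$ are defined and equal. Since $\widehat u=z^jh$ for some $j$, we obtain
\begin{equation}\label{eq:uniform}
\Pr_{(x,y)\in Y}\big[\,c(\widehat u,x)\text{ and }c(\widehat u,y)\text{ are defined and equal}\,\big]\geq 1-8C\epsilon .
\end{equation}

\emph{Step 4: the contradiction.} Take $u,v$ as in Lemma~\ref{l:commutator}. Since $v$ is trivial in $G_D$, the map $(x,y)\mapsto(vx,y)$ preserves $Y$ and its measure. Apply~\eqref{eq:uniform} to both $(x,y)$ and $(vx,y)$. With probability at least $1-16C\epsilon$, the values $c(\widehat u,vx)$ and $c(\widehat u,x)$ are defined and equal. The same holds with $u$ and $v$ exchanged. As $32C\epsilon<1$, some $x$ satisfies both statements. For this $x$, equation~\eqref{eq:cocycle} gives
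\[
c(\widehat u\,\widehat v,x)=c(\widehat u,vx)+c(\widehat v,x)=c(\widehat u,x)+c(\widehat v,ux)=c(\widehat v\,\widehat u,x).
\]
Since $u$ and $v$ commute in $G$, it follows that $\widehat u\,\widehat v\,e(x)=\widehat v\,\widehat u\,e(x)$. But $\widehat u\,\widehat v\neq\widehat v\,\widehat u$, and $H$ acts freely on $B^\infty$.\qed
\end{proof}

We can now answer the question from the introduction.

\begin{theorem}\label{t:negative}
No subsequence of $(A_n)$ has a modeling limit. Moreover, there is an FO-convergent sequence of finite graphs which forms a dependent class and has no modeling limit.
\end{theorem}
\begin{proof}
Let $(B,\nu)$ be a modeling limit of a subsequence of $(A_n)$. Then $B$ is a Borel model of $T$. The first $D+1$ levels form a definable set of measure $\lim_n|A_D|/|A_n|=0$, so $\nu(B^\infty)=1$. For $g\in G_D$, let $\nu_g$ be the measure of the set of elements above the node $g$. Then $\sum_g\nu_g=1$. In $A_n$, the probability that two random elements have a common ancestor on level $D$ tends to $1/|G_D|$. This event is definable without parameters, so $\sum_g\nu_g^2=1/|G_D|$. By the equality case of the Cauchy--Schwarz inequality, $\nu_g=1/|G_D|$ for all $g$. Thus $\gamma$ pushes $\nu$ forward to the Haar measure, and the analytic set $\gamma(B^\infty)$ is conull. This contradicts Proposition~\ref{p:no-section}.

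To obtain graphs, replace the functions of $A_n$ by their graphs, so that $A_n$ is given by binary relations $\rho_1,\dots,\rho_r$. The graph $\Gr(A_n)$ has vertices $(a,i)$ and $o_i$, for $a\in A_n$ and $0\leq i\leq 2r$, together with $i+1$ pendant vertices attached to each $o_i$. Its other edges join
\begin{itemize}
\item $o_i$ to $(a,i)$, for all $a$ and $i$;
\item $(a,0)$ to $(a,i)$, for all $a$ and $i\geq1$;
\item $(a,2j-1)$ to $(b,2j)$, whenever $\rho_j(a,b)$ holds.
\end{itemize}
These graphs are uniformly interpretable in the $A_n$, so they form a dependent class by Proposition~\ref{p:dependent}. Take an FO-convergent subsequence.

The pendant vertices are the only vertices of degree one. Hence each $o_i$ and each set $A_n\times\{i\}$ is uniformly definable without parameters, and so is a copy of the structure $A_n$ on $A_n\times\{0\}$. In a modeling limit of the graphs, the same formulas would define a structure on a set of measure $1/(2r+1)$. With the normalised measure, it would be a modeling limit of a subsequence of $(A_n)$.\qed
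\end{proof}

\begin{corollary}\label{c:saturated}
There is a complete dependent theory in a finite signature which has no $\omega$-saturated Borel model.
\end{corollary}
\begin{proof}
Take any completion of $T$ and an $\omega$-saturated model $B$ of it. By Propositions~\ref{p:dependent} and~\ref{p:no-section}, it suffices to show that $\gamma$ is onto. Fix $a\in B^\infty$ and $x\in X$. For each $d$, choose a word $w_d$ such that $w_d\gamma(a)$ and $x$ agree in $G_d$. The conditions $m(y,w_da)\geq d$ form a consistent partial type in $y$ over the single parameter $a$. Any realisation of it is sent to $x$ by $\gamma$.\qed
\end{proof}

\begin{remark*}
It was announced in a mailing list message~\cite{FOM} that every consistent countable theory has an $\omega$-saturated Borel model. We know of no published proof of that statement, and Corollary~\ref{c:saturated} refutes it.
\end{remark*}

\section{Limits of ordered structures}\label{s:ordered}

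We now change notation. In this section, $(A_n)$ is any FO-convergent sequence of finite structures which forms a dependent class, and the signature contains a symbol $\leq$ interpreted as a linear order in each $A_n$. Let $\UA$ be the ultraproduct of the $A_n$ along a non-principal ultrafilter $\mathcal U$. The $\mathcal U$-limit of the normalised counting measures is a finitely additive measure $\mu_k$ on the definable subsets of $\UA^k$. It is invariant under permutations of the coordinates, and $\mu_k(\phi)=\lim_n\langle\phi,A_n\rangle$ when $\phi$ has no parameters.

\subsection{The probabilistic quantifier on spaces of types}

For a countable $M\prec\UA$, let $\mathcal C_k$ be the space of continuous real functions on $\Typ_k(M)$, regarded also as functions on $\UA^k$. These are the uniform limits of \emph{step functions}, that is, of linear combinations of indicators of $M$-definable sets. For $f\in\mathcal C_{k+1}$ and $\overline a\in\UA^k$, put
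\[
(\PP f)(\overline a)=\int f(\overline a,y)\,d\mu_1(y).
\]
This is a real-valued form of the probabilistic quantifiers of~\cite{GJR}, binding one variable at a time. Under dependence, applying it does not enlarge the space of types. This is the known definability of pseudofinite measures in dependent theories, see~\cite{HPS} and~\cite[Chapter 7]{SimonBook}. We include the short proof.

\begin{lemma}\label{l:quantifier}
There is a countable $M\prec\UA$ such that, for all $k$ and all $f\in\mathcal C_{k+1}$, we have $\PP f\in\mathcal C_k$ and $\int\PP f\,d\mu_k=\int f\,d\mu_{k+1}$.
\end{lemma}
\begin{proof}
Fix a formula $\phi(\overline x,y)$ without parameters and a rational $\epsilon>0$. The symmetric differences $\phi(\overline a,A_n)\mathbin{\triangle}\phi(\overline a',A_n)$ are defined by a single formula, so their VC-dimension is bounded. By Fact~\ref{f:net} and {\L}o\'s's theorem, there is a finite set $W\subseteq\UA$ with the following property: if $\phi(\overline a,\UA)$ and $\phi(\overline a',\UA)$ agree on $W$, then their measures differ by at most $\epsilon$. Hence $\PP\one_\phi$ is within $\epsilon$ of a step function with parameters in $W$. Let $M$ contain all of these countably many sets $W$. Then $\PP\one_\phi\in\mathcal C_k$. This remains true after substituting elements of $M$ for some of the variables $\overline x$.

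Let $\phi$ be a formula over $M$, and let $g$ be a step function within $\epsilon$ of $\PP\one_\phi$. For $\mathcal U$-almost all $n$, the corresponding functions on $A_n^k$ are everywhere within $2\epsilon$ of each other. Otherwise a sequence of counterexamples would give a counterexample in $\UA^k$. Averaging over $A_n^k$ yields $|\int g\,d\mu_k-\mu_{k+1}(\phi)|\leq2\epsilon$. This proves both claims for $f=\one_\phi$. They extend to $\mathcal C_{k+1}$ by linearity and uniform approximation.\qed
\end{proof}

We fix such a model $M$. The measure $\mu_1$ induces a Borel probability measure $\mu$ on $\Typ_1(M)$.

\subsection{Realising all types in a Borel way}

Sequences in a dependent structure have subsequences that converge over all parameters, cf.~\cite{SimonR}. We need to select them in a Borel way.

\begin{lemma}\label{l:sequences}
There are Borel maps $d_i\colon\Typ_1(M)\to M$, for $i\in\N$, such that for every $p\in\Typ_1(M)$:
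\begin{enumerate}
\item the type of $d_i(p)$ over $M$ converges to $p$;
\item for every formula $\phi(x,\overline y)$ and every $\overline b$ in an elementary extension of $M$, the truth value of $\phi(d_i(p),\overline b)$ is eventually constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Enumerate $M$ and the formulas over $M$ in one variable. Let $e_i(p)$ be the first element of $M$ which agrees with $p$ on the first $i$ formulas. These maps are Borel, and every subsequence of $(e_i(p))_i$ satisfies item 1.

Fix $\phi(x,\overline y)$ without parameters, of VC-dimension less than $r$. For all $i_1<\dots<i_r$, some pattern in $2^r$ is not of the form $(\one_\phi(e_{i_j}(p),\overline b))_{j\leq r}$ for any $\overline b$. This is a first-order property, so it persists in elementary extensions. Colour $\{i_1,\dots,i_r\}$ by the least such pattern. Along an infinite homogeneous set, $\phi(e_i(p),\overline b)$ cannot take both truth values infinitely often, since the missing pattern would then occur.

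In the usual proof of Ramsey's theorem, always take the least available integer and the least colour that occurs infinitely often. This gives an infinite homogeneous set as a Borel function of the colouring, hence of $p$. Do this for each $\phi$ in turn, each time inside the previous homogeneous set, and let $(d_i(p))_i$ be the diagonal subsequence.\qed
\end{proof}

Let $\Omega=[0,1]\times\Typ_1(M)$, and let $\pi$ be the product of Lebesgue measure and $\mu$.

\begin{proposition}\label{p:realise}
There is a family $(a_\omega)_{\omega\in\Omega}$ in an elementary extension of $M$ such that, for every formula $\phi(x_1,\dots,x_k)$ over $M$, the set
\[
\{(\omega_1,\dots,\omega_k)\in\Omega^k\mid\ \models\phi(a_{\omega_1},\dots,a_{\omega_k})\}
\]
is Borel and has $\pi^k$-measure $\mu_k(\phi)$.
\end{proposition}
\begin{proof}
For $p_1,\dots,p_k\in\Typ_1(M)$, put
\begin{equation}\label{eq:iterated}
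[\phi](p_1,\dots,p_k)=\lim_{i_1\to\infty}\cdots\lim_{i_k\to\infty}\one_\phi\big(d_{i_1}(p_1),\dots,d_{i_k}(p_k)\big).
\end{equation}
These limits exist and define a complete type over $M$, by induction on $k$. Indeed, the inner $k-1$ limits define a type over $M$, realised by some $\overline b$. The outer limit is then the limit of $\one_\phi(d_{i_1}(p_1),\overline b)$, which exists by Lemma~\ref{l:sequences}(2). Each function $[\phi]$ is Borel.

Order $\Omega$ lexicographically, using any Borel linear order on $\Typ_1(M)$. To an increasing tuple $\omega_1<\dots<\omega_k$ with second coordinates $p_1,\dots,p_k$, assign the type given by~\eqref{eq:iterated}. These types are compatible with passing to subtuples, because a limit over an unused variable has no effect. By compactness, some family $(a_\omega)_{\omega\in\Omega}$ realises all of them. Splitting $\Omega^k$ according to the order pattern of a tuple shows that the set in the statement is Borel.

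We claim that, for every $f\in\mathcal C_k$,
\begin{equation}\label{eq:law}
\lim_{i_1\to\infty}\cdots\lim_{i_k\to\infty}\int f\big(d_{i_1}(p_1),\dots,d_{i_k}(p_k)\big)\,d\mu^k=\int f\,d\mu_k .
\end{equation}
For $\overline a\in M^{k-1}$ we have $f(\overline a,\cdot)\in\mathcal C_1$. So $\int f(\overline a,d_i(p))\,d\mu(p)$ tends to $(\PP f)(\overline a)$, by Lemma~\ref{l:sequences}(1). By dominated convergence, taking the innermost limit in~\eqref{eq:law} replaces $f$ by $\PP f$ and $k$ by $k-1$. The claim follows from Lemma~\ref{l:quantifier} by induction.

Taking $f=\one_\phi$ and using dominated convergence $k$ times gives $\int[\phi]\,d\mu^k=\mu_k(\phi)$. For a $\pi^k$-random tuple, the first coordinates are almost surely distinct. They determine the order of the tuple and are independent of the second coordinates. As $\mu_k$ is invariant under permutations, $\phi(a_{\omega_1},\dots,a_{\omega_k})$ has probability $\mu_k(\phi)$ conditionally on each of the $k!$ orders.\qed
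\end{proof}

\subsection{Adding the witnesses}

So far we have not used the order of the structures. In particular, Proposition~\ref{p:realise} also holds for the sequences of Theorem~\ref{t:negative}. The order serves to add witnesses, and then to represent equality between them. The next lemma ensures that the resulting domain can be made Borel.

\begin{lemma}\label{l:reflection}
Let $W$ be a Borel structure and $K\subseteq W$ an analytic substructure which satisfies a universal theory $T^*$. Then $K$ is contained in a Borel substructure of $W$ which satisfies $T^*$.
\end{lemma}
\begin{proof}
Let $V_k\subseteq W^k$ be the set of tuples which generate a model of $T^*$. It is Borel, since there are only countably many terms and axioms. Call $Y\subseteq W$ \emph{sound} if $Y^k\subseteq V_k$ for all $k\geq1$. The set $K$ is sound, and a sound analytic set generates a sound analytic substructure.

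Every sound analytic set $Y$ is contained in a sound Borel set. To see this, suppose $Y_1\times\dots\times Y_k\subseteq V_k$ with all $Y_i$ analytic. The set of $x$ such that $\{x\}\times Y_2\times\dots\times Y_k\not\subseteq V_k$ is analytic and disjoint from $Y_1$. By Fact~\ref{f:dst}(1), we can enlarge $Y_1$ to a Borel set while keeping the inclusion. Start from $Y_1=\dots=Y_k=Y$, enlarge each factor in turn, and intersect the factors. This gives a Borel superset of $Y$ whose $k$-th power lies in $V_k$. Now intersect these sets over all $k$.

Starting from $K$, pass alternately to a sound Borel superset and to the substructure it generates. The union of this countable chain is a sound Borel substructure, and hence a model of $T^*$.\qed
\end{proof}

\begin{theorem}\label{t:positive}
Every FO-convergent sequence from a dependent class of finite linearly ordered structures has a modeling limit.
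\end{theorem}
\begin{proof}
Expand the signature by a constant for each element of $M$ and a symbol for each function definable over $M$. Let $T^*$ be the theory of $M$ in this countable signature. As the $A_n$ are finite, every non-empty definable subset of a model of $T^*$ has a least element. So for each $\phi(\overline x,y)$ there is a function symbol $f$ such that $\exists y\,\phi(\overline x,y)$ is equivalent to $\phi(\overline x,f(\overline x))$. Consequently $T^*$ eliminates quantifiers, and every substructure of a model of $T^*$ is an elementary substructure. In particular, $T^*$ has a universal axiomatisation.

Let $K\models T^*$ be the structure generated by the family $(a_\omega)$ of Proposition~\ref{p:realise}. Let $Z$ be the standard Borel space of pairs $(\tau,\overline\omega)$, where $\tau(x_1,\dots,x_k)$ is a term and $\overline\omega\in\Omega^k$. Evaluation gives a surjection
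\[
\val\colon Z\to K,\qquad(\tau,\overline\omega)\mapsto\tau(a_{\omega_1},\dots,a_{\omega_k}).
\]
By Proposition~\ref{p:realise}, the preimage of each relation on $K$ definable over $M$ is Borel. In particular, $\val(y)\leq\val(y')$ is a Borel linear preorder on $Z$. Fact~\ref{f:HMS} gives a Borel map $F\colon Z\to W=2^\zeta$ such that $F(y)=F(y')$ if and only if $\val(y)=\val(y')$. We use it to identify $K$ with the analytic set $F(Z)\subseteq W$. Then all relations on $K$ definable over $M$ are analytic, and $\omega\mapsto a_\omega$ is a Borel map into $W$.

Each basic relation of $K$ and its complement in $K^k$ are disjoint analytic sets. By Fact~\ref{f:dst}(1), the relation is the restriction of a Borel relation on $W$. Likewise, for a basic function $f$ and $\beta<\zeta$, the two sets $\{\overline a\in K^k\mid f(\overline a)(\beta)=i\}$, for $i=0,1$, are disjoint and analytic. Separating them for each $\beta$ extends $f$ to a Borel map $W^k\to W$. Thus $W$ becomes a Borel structure with $K$ as a substructure.

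By Lemma~\ref{l:reflection}, there is a Borel substructure $B\models T^*$ of $W$ containing $K$. By quantifier elimination, all definable sets of $B$ are Borel and $K\prec B$. Let $\nu$ be the image of $\pi$ under $\omega\mapsto a_\omega$. For every formula $\phi(x_1,\dots,x_k)$ of the original signature, Proposition~\ref{p:realise} gives
\[
\langle\phi,B\rangle=\mu_k(\phi)=\lim_n\langle\phi,A_n\rangle .
\]
For sentences this holds because $B\models T^*$. So the reduct of $(B,\nu)$ to the original signature is a modeling limit of $(A_n)$.\qed
\end{proof}

\begin{corollary}\label{c:orderable}
Suppose the members of a class of finite structures can be expanded by linear orders so as to form a dependent class. Then every FO-convergent sequence from the class has a modeling limit.
\end{corollary}
\begin{proof}
Add the orders, pass to an FO-convergent subsequence, apply Theorem~\ref{t:positive}, and forget the order.\qed
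\end{proof}

For example, Presburger arithmetic is dependent~\cite{SimonBook}. So Corollary~\ref{c:orderable} applies, using the lexicographic order, to every uniformly Presburger-definable family of finite structures, such as the cyclic groups. It also applies to classes of graphs of bounded twin-width, by~\cite{TW4}.

\section*{Conclusion}

Constructing a modeling limit involves two tasks: realising the limit measure by a Borel family of elements, and closing that family under witnesses. Dependence always suffices for the first (Proposition~\ref{p:realise}). With a linear order it also suffices for the second (Theorem~\ref{t:positive}). Without one, the second can be impossible (Theorem~\ref{t:negative}), although every definable relation has a $\{0,1\}$-valued limit.

These results do not characterise the dependent sequences that have modeling limits. In the proof of Theorem~\ref{t:positive} the order is used twice, to provide Skolem functions and to apply Fact~\ref{f:HMS}. We do not know whether definable Skolem functions alone are enough. The obstruction in Section~\ref{s:sections} is a $2$-cocycle which cannot be trivialised measurably. It would be interesting to know whether, for dependent classes, every obstruction is cohomological in a similar sense.

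\end{document}
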